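\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TD}{\mathbb{TD}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\h}{\mathrm{H}}
\newcommand{\Og}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\U}{\mathrm{U}(1)}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\AUT}{\mathrm{AUT}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\poi}{\mathrm{poi}}
\newcommand{\eps}{\epsilon}

\title{Coherent actions of the T-duality group}
\author{Claude}
\date{Autonomous unpublished manuscript}

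\begin{document}
\maketitle

\begin{abstract}
The automorphism 2-group of the T-duality 2-group $\TD_n$ is an extension of the group $\Og^{\pm}(n,n,\Z)$. Waldorf showed that its k-invariant is 2-torsion and conjectured that the extension does not split. We prove that it splits if and only if $n\leq 2$, and that it splits over $\SO(n,n,\Z)$, or over the geometric subgroup, if and only if $n\leq 3$. We then show that the obstruction concerns only the base point. For every $n$, the group $\Og^{\pm}(n,n,\Z)$ acts coherently on the classifying space of T-duality, and $\TD_n$ is the identity component of a smooth 2-group whose group of components is $\Og(n,n,\Z)$.

\medskip
\noindent\textbf{MSC 2020}: Primary 20J06, Secondary 18G45, 55R15, 81T35
\end{abstract}

\tableofcontents

\section{Introduction}

Topological T-duality relates two principal $\mathbb{T}^n$-bundles over a common base, each carrying a gerbe. Bunke, Rumpf, and Schick \cite{BRS} classified such T-duality correspondences by maps into a space $B_n$, the homotopy fibre of the Poincar\'e class
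\[
\poi:=\sum_{i=1}^n \mathrm{c}_i\cup \mathrm{c}_{n+i}:\; B\mathbb{T}^{2n}\to K(\Z,4).
\]
They also found an action of $\Og(n,n,\Z)$ on $B_n$ in the homotopy category. In order to glue correspondences to T-folds one needs a coherent version of this action. In this article we determine in which sense, and for which $n$, one exists.

Nikolaus and Waldorf \cite{NW} identified $B_n$ as the classifying space of a strict Lie 2-group $\TD_n$, the central extension of $\mathbb{T}^{2n}$ by $B\U$ with class $\poi$. The main theorem of Waldorf's article \cite{W} describes its automorphism 2-group as an extension
\begin{equation}\label{eq:ext}
1\to B\Z^{2n}\to \AUT(\TD_n)\to \Og^{\pm}(n,n,\Z)_{dis}\to 1,
\end{equation}
where $\Og^{\pm}(n,n,\Z)$ consists of the integral matrices $A$ that preserve the split quadratic form up to a sign $\eps_A$. It states further that the k-invariant
\[
k_n\in \h^3(\Og^{\pm}(n,n,\Z),\Z^{2n})
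\]
satisfies $2k_n=0$, that $k_1=0$, and that $k_n$ vanishes on several subgroups, among them $\GL(n,\Z)$ and the additive group $\so(n,\Z)$. A splitting of \eqref{eq:ext}, i.e., a section by a weak 2-group homomorphism, gives a coherent action on $\TD_n$, and it exists precisely when $k_n=0$. Waldorf conjectured that \eqref{eq:ext} does not split in general, and left open whether the cohomology group above is non-zero. Kim and Saemann \cite{KS} base their description of T-folds on another model of $\AUT(\TD_n)$, and remark that the group $\Og^{\pm}(n,n,\Z)$ itself does not act. We are not aware of an earlier proof that the class $k_n$ is non-zero for some $n$.

Our first result settles the question for all $n$. The conjecture holds for $n\geq 3$ and fails for $n=2$. We call $P_n:=\so(n,\Z)\rtimes\GL(n,\Z)\subseteq\SO(n,n,\Z)$ the \emph{geometric subgroup}, and we write $\SO^{\pm}(n,n,\Z)$ for the subgroup of index two in $\Og^{\pm}(n,n,\Z)$ defined by $\det A=\eps_A^{\,n}$.

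\begin{theorem}\label{th:main}
The extension \eqref{eq:ext} splits if and only if $n\leq 2$. More precisely:
\begin{enumerate}[(a)]
\item If $n\leq 2$, then $k_n=0$.
\item If $n\geq 3$, then $k_n$ has order exactly two, and it is non-zero on a subgroup $(\Z/2\Z)^5$ of $\Og(n,n,\Z)$.
\item Let $\Gamma$ be any group with $P_n\subseteq\Gamma\subseteq\SO^{\pm}(n,n,\Z)$, for instance $\SO(n,n,\Z)$. Then \eqref{eq:ext} splits over $\Gamma$ if and only if $n\leq 3$.
\end{enumerate}
\end{theorem}

In particular, for $n\geq 4$ no choice of splittings over $\so(n,\Z)$ and $\GL(n,\Z)$ extends to the group that they generate.

An action on $\TD_n$ induces an action on $B_n$ that fixes the base point. The action of \cite{BRS} can be made coherent once this requirement is dropped. Recall that a coherent action of a group $G$ on a space is the same as a fibration over $BG$ with that space as its fibre, and that a homotopy fixed point is a section.

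\begin{theorem}\label{th:action}
Let $n\geq 1$.
\begin{enumerate}[(a)]
\item There is a fibration $B_n\to Y\to B\Og^{\pm}(n,n,\Z)$ whose monodromy on $\pi_2B_n=\Z^{2n}$ is the standard representation. It makes the action of Bunke, Rumpf, and Schick coherent.
\item A fibration as in (a) that has a section exists if and only if $n\leq 2$.
\item There is an extension of finite-dimensional smooth 2-groups
\[
1\to\TD_n\to\mathcal{N}_n\to\Og(n,n,\Z)_{dis}\to 1
\]
in which conjugation induces the standard action on $\pi_0\TD_n=\mathbb{T}^{2n}$.
\end{enumerate}
\end{theorem}

Smooth 2-groups are meant in the sense of Schommer-Pries \cite{SP} and need not be strict. We do not know whether (c) extends to $\Og^{\pm}(n,n,\Z)$. The proofs have three steps.
\begin{enumerate}[(a)]
\item In Section \ref{sec:k} we write $k_n$ as the Bockstein of a class $\gamma$ that comes from the automorphism group of an extraspecial group. We show that the Bockstein does not kill $\gamma$ on any subgroup containing $-1$, unless $\gamma$ vanishes there.
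\item In Section \ref{sec:split} we solve the resulting lifting problem and obtain Theorem \ref{th:main}.
\item In Section \ref{sec:action} we prove that $\gamma$ is the Wu class of the twisted intersection forms of 4-manifolds. Van der Blij's lemma then yields Theorem \ref{th:action}.
\end{enumerate}
As a consequence for T-folds, we show in Section \ref{sec:monodromy} that among closed oriented base manifolds the obstruction $k_n$ first appears in dimension five.

Several ingredients have a history. That $k_n$ is a Bockstein is shown in \cite[\S5.4]{W}. The relation between categorical tori, their automorphisms, and extraspecial groups is due to Ganter \cite{Ga1,Ga2}. The groups $\tilde G$ and $N$ below are familiar from lattice vertex algebras \cite{FLM}, and their role in T-duality was stressed by Harvey and Moore \cite{HM}. The splitting problem for $N$ is analogous to the one for normalizers of maximal tori \cite{CWW}. Griess \cite{Gr1,Gr2} determined when the automorphism group of an extraspecial group splits over the \emph{finite} orthogonal group, and Lemma \ref{lem:griess} is his result. His non-splitting theorem does not imply ours, because both the pullback to the integral group and the Bockstein could kill the class. Finally, the use of van der Blij's lemma in Section \ref{sec:action} is modelled on the quadratic functions of Hopkins and Singer \cite{HS}.

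\section{The k-invariant and extraspecial groups}\label{sec:k}

We recall how $k_n$ is computed, and reduce its vanishing to a lifting problem for ordinary groups.

\subsection{Review of the automorphism 2-group}

We write $G:=\Og^{\pm}(n,n,\Z)$ and
\[
L:=\Z^n\oplus\Z^n,\qquad L_\R:=L\otimes\R,\qquad T:=L_\R/L,\qquad \bar L:=L/2L.
\]
The standard basis of $L$ is $e_1,\dots,e_n,f_1,\dots,f_n$. We use the forms
\[
[x\oplus\hat x,y\oplus\hat y]:=\hat x^{tr}y,\qquad \langle v,w\rangle:=[v,w]+[w,v],\qquad q(v):=[v,v].
\]
For $A\in G$ we have $q(Av)=\eps_Aq(v)$. Hence the form
\[
b_A(v,w):=\eps_A[v,w]-[Av,Aw]
\]
is alternating, and $b_{AB}=B^*b_A+\eps_Ab_B$. By means of $\langle-,-\rangle$ we identify $L$, $\bar L$, and $T$ with the groups of homomorphisms from $L$ to $\Z$, $\F_2$, and $\R/\Z$, respectively. The standard action of $A$ then becomes $\ell\mapsto\eps_A\,\ell\circ A^{-1}$. For a map $\mu$ between abelian groups we put $\partial\mu(v,w):=\mu(v+w)-\mu(v)-\mu(w)$.

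By \cite[\S3, \S4]{W}, the 2-group $\AUT(\TD_n)$ is equivalent to the following strict 2-group.\footnote{The proof there uses that a certain central extension of $\Z^{2n}$ by $\U$ is trivial. This holds for $\TD_n$ because the cocycle in question is symmetric, by naturality of the multiplicator and commutativity of $\Z^{2n}\times\U$.}
\begin{itemize}
\item An object is a pair $(A,\eta)$, where $A\in G$ and $\eta:L_\R\times L_\R\to\R/\Z$ is a smooth 2-cocycle that vanishes on $L\times L$ and satisfies $\eta(v,w)-\eta(w,v)=b_A(v,w)$ for $v\in L_\R$ and $w\in L$.
\item A morphism $(A,\eta)\to(A,\eta')$ is a smooth map $\beta:L_\R\to\R/\Z$ with $\beta|_L=0$ and $\partial\beta=\eta-\eta'$.
\item The product is $(A,\eta)(B,\zeta)=(AB,B^*\eta+\eps_A\zeta)$, and morphisms are multiplied by the same rule.
\end{itemize}
Given normalized choices of objects $S(A)$ over $A\in G$ and of morphisms $\beta_{A,B}:S(A)S(B)\to S(AB)$, the class $k_n\in\h^3(G,L)$ is represented by the cocycle $m$ determined by
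\begin{equation}\label{eq:m}
\langle m_{A,B,C},ABCv\rangle=\beta_{A,BC}(v)+\eps_A\beta_{B,C}(v)-\beta_{A,B}(Cv)-\beta_{AB,C}(v)
\end{equation}
in $\R/\Z$, for all $v\in L_\R$; see \cite[\S5.1, \S5.3]{W}. The extension \eqref{eq:ext} splits over a subgroup if and only if $k_n$ restricts to zero on it.

We fix integral bilinear forms $\eta_A$ on $L$ with $\eta_A-\eta_A^{tr}=b_A$ and $\eta_1=0$, and put $S(A):=(A,\eta_A)$. The forms
\[
H_{A,B}:=B^*\eta_A+\eps_A\eta_B-\eta_{AB}
\]
are symmetric. So $v\mapsto H_{A,B}(v,v)$ is linear modulo $2$, and there are unique $\gamma_{A,B}\in\bar L$ with
\begin{equation}\label{eq:gamma}
\langle\gamma_{A,B},ABv\rangle=H_{A,B}(v,v)\bmod 2\qquad\text{for all }v\in L.
\end{equation}

\subsection{Two group extensions}

Let $N$ be the group of pairs $(A,\mu)$, where $A\in G$ and $\mu:L\to\R/\Z$ satisfies $\partial\mu=\frac12b_A$, with product
\[
(A,\mu)(B,\nu):=(AB,\mu\circ B+\eps_A\nu).
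\]
It contains the elements $s(A):=(A,v\mapsto\frac12\eta_A(v,v))$. Let $\tilde G\subseteq N$ be the subgroup defined by $2\mu=0$. We obtain extensions
\[
1\to T\to N\to G\to 1\qquad\text{and}\qquad 1\to\bar L\to\tilde G\to G\to 1
\]
with the standard actions, where $\bar L$ is embedded in $T$ by $v\mapsto v/2$. By \eqref{eq:gamma} we have $s(A)s(B)=\gamma_{A,B}\,s(AB)$. Thus the second extension is classified by $\gamma\in\h^2(G,\bar L)$, and the first by its image $\frac12\gamma\in\h^2(G,T)$.

\begin{lemma}\label{lem:bockstein}
The class $k_n$ is the Bockstein of $\gamma$ for the sequence $L\xrightarrow{2}L\to\bar L$. Equivalently, it is the image of $\frac12\gamma$ under the connecting homomorphism of $L\to L_\R\to T$.
\end{lemma}

\begin{proof}
This is the computation of \cite[\S5.4]{W}. Lift $\gamma$ to a normalized cochain $\tilde\gamma$ with values in $L$, and put
\[
\beta_{A,B}(v):=\tfrac12H_{A,B}(v,v)-\tfrac12\langle\tilde\gamma_{A,B},ABv\rangle .
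\]
This function is integral on $L$ and satisfies $\partial\beta_{A,B}=H_{A,B}$, so it is a morphism $S(A)S(B)\to S(AB)$. The definition of $H$ gives $H_{A,BC}+\eps_AH_{B,C}=C^*H_{A,B}+H_{AB,C}$. Hence the quadratic terms in \eqref{eq:m} cancel, and the linear terms give $m=-\frac12\delta\tilde\gamma$. The sign is irrelevant for a 2-torsion class.
\end{proof}

Let $\E_n$ be the extraspecial group $\bar L\times\F_2$ with product $(v,a)(w,a')=(v+w,a+a'+[v,w])$. We write its centre as $\{\pm1\}$ and denote by $\hat v$ any lift of $v\in\bar L$, so that $\hat v^2=(-1)^{q(v)}$. The automorphisms of $\E_n$ are the maps $(v,a)\mapsto(gv,a+\mu(v))$, where $g$ lies in the orthogonal group $\Og(\bar L)$ of $q$, and $\mu:\bar L\to\F_2$ satisfies
\begin{equation}\label{eq:aut}
\partial\mu(v,w)=[v,w]+[gv,gw].
\end{equation}
They compose by the rule $(g,\mu)(h,\nu)=(gh,\mu\circ h+\nu)$.

\begin{lemma}\label{lem:centralizer}
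We have $\tilde G\cong G\times_{\Og(\bar L)}\Aut(\E_n)$ over $G$. Moreover, $\tilde G$ is the centralizer in $N$ of the element $\theta:=(-1,0)$.
\end{lemma}

\begin{proof}
Let $(A,\mu)\in N$. Since $b_A$ is integral and alternating, we have
\[
\mu(v+2w)=\mu(v)+2\mu(w)\qquad\text{and}\qquad\mu(-v)=-\mu(v).
\]
If $2\mu=0$, the first identity shows that $\mu$ is a map $\bar L\to\frac12\Z/\Z\cong\F_2$, and the condition $\partial\mu=\frac12b_A$ becomes \eqref{eq:aut}. This proves the first claim. The element $(A,\mu)$ commutes with $\theta$ if and only if $\mu(-v)=\mu(v)$ for all $v$. By the second identity this means $2\mu=0$.
\end{proof}

\subsection{A splitting criterion}

We say that a homomorphism $\rho:\Gamma\to G$ \emph{lifts to $\E_n$} if its reduction $\Gamma\to\Og(\bar L)$ lifts to a homomorphism $\Gamma\to\Aut(\E_n)$. By Lemma \ref{lem:centralizer} this is equivalent to $\rho^*\gamma=0$.

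\begin{proposition}\label{prop:criterion}
If $\rho:\Gamma\to G$ lifts to $\E_n$, then $\rho^*k_n=0$. The converse holds if $\Gamma$ has a central element $z$ with $\rho(z)=-1$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:bockstein}. For the converse, note that a central element acts as the identity on group cohomology. Since $z$ acts on $L_\R$ by $-1$, we get $\h^*(\Gamma,L_\R)=0$. Hence the connecting homomorphism $\h^2(\Gamma,T)\to\h^3(\Gamma,L)$ is injective. So if $\rho^*k_n=0$, then $\rho^*(\frac12\gamma)=0$, and $\rho$ lifts to a homomorphism $\sigma:\Gamma\to N$.

We have $\sigma(z)=t\theta$ for some $t\in T$. Conjugation by $u\in T$ changes $t$ to $t+2u$. As $T$ is divisible, we may assume that $\sigma(z)=\theta$. Then $\sigma(\Gamma)$ centralizes $\theta$, so it lies in $\tilde G$ by Lemma \ref{lem:centralizer}.
\end{proof}

\section{Splittings of the automorphism 2-group}\label{sec:split}

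In this section we prove Theorem \ref{th:main}.

\subsection{Splittings in low rank}

The Dickson invariant $\Delta(g):=\mathrm{rk}(g-1)\bmod 2$ is a surjective homomorphism $\Og(\bar L)\to\Z/2\Z$, and $\det A=(-1)^{\Delta(A)}$ for $A\in\Og(n,n,\Z)$; see \cite[Ch.~IV, \S5]{Kn}. The group $\SO^{\pm}(n,n,\Z)$ is generated by $\SO(n,n,\Z)$ and the map $x\oplus\hat x\mapsto x\oplus(-\hat x)$, which is the identity modulo $2$. Hence it reduces into $\ker\Delta$.

\begin{lemma}[Griess \cite{Gr1,Gr2}]\label{lem:griess}
The projection $\Aut(\E_n)\to\Og(\bar L)$ has a homomorphic section if $n\leq2$. If $n=3$, it has one over $\ker\Delta$.
\end{lemma}

\begin{proof}
We include a short argument, starting with $n=3$. Consider the real Clifford algebra with anticommuting generators $\psi_1,\dots,\psi_8$ of square $1$, and in it the group of monomials $\pm\psi_I$, where $I\subseteq\{1,\dots,8\}$ has even cardinality. We have $\psi_I^2=(-1)^{|I|/2}$, and $\omega:=\psi_1\cdots\psi_8$ is a central involution of this group. The quotient $\E'$ by $\langle\omega\rangle$ is a central extension by $\{\pm1\}$ of the space $W\cong\F_2^6$ of even subsets modulo complements. Its squaring map is the non-degenerate quadratic form $|I|/2\bmod2$. This form has $36$ zeros, so it is split. A central extension of an $\F_2$-vector space by $\{\pm1\}$ is determined by its squaring map. Therefore $\E'\cong\E_3$.

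The symmetric group $S_8$ acts faithfully on $W$, and the split orthogonal group of $\F_2^6$ has order $40320=8!$. Thus $\Og(\bar L)\cong S_8$, and $\ker\Delta$ is the unique subgroup $A_8$ of index two. Even permutations of the $\psi_i$ fix $\omega$, so they act on $\E'$. This is the section.

For $n\leq2$, write $\F_2^6$ as the orthogonal sum of $\F_2^{2n}$ and its complement, and let $\tau$ be the isometry of the complement that exchanges $e_3$ and $f_3$. The homomorphism $g\mapsto g\oplus\tau^{\Delta(g)}$ takes values in the kernel of the Dickson invariant, so it lifts to $\Aut(\E_3)$. The lift preserves the subgroup $\E_n\subseteq\E_3$, and we restrict it there.
\end{proof}

Together with Proposition \ref{prop:criterion}, this proves Theorem \ref{th:main} (a) and the existence of the splittings in (c).

\subsection{Four commuting reflections}

Let $n\geq3$ and consider the vectors
\[
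r_1:=e_1+f_1,\qquad r_2:=e_2+f_2,\qquad r_3:=e_1-f_1+e_3,\qquad r_4:=e_2-f_2+e_3 .
\]
They are pairwise orthogonal, with $q(r_1)=q(r_2)=1$ and $q(r_3)=q(r_4)=-1$. Their classes in $\bar L$ are distinct and non-zero, and
\begin{equation}\label{eq:sum}
r_1+r_2+r_3+r_4\in 2L.
\end{equation}
The reflections $R_i(v):=v-q(r_i)\langle v,r_i\rangle r_i$ generate a subgroup $R\cong(\Z/2\Z)^4$ of $\Og(n,n,\Z)$.

\begin{proposition}\label{prop:reflections}
The inclusion $R\subseteq G$ does not lift to $\E_n$.
\end{proposition}

\begin{proof}
Suppose that $\sigma_1,\dots,\sigma_4\in\Aut(\E_n)$ are commuting involutions that lift the reflections. Each $R_i$ fixes each $r_j$ modulo $2$, so $\sigma_i(\hat r_j)=\kappa_{ij}\hat r_j$ with signs $\kappa_{ij}$.

Let $i\neq j$. The classes of $r_i$ and $r_j$ are linearly independent, so there is $v\in\bar L$ with $\langle v,r_i\rangle=0$ and $\langle v,r_j\rangle=1$. Then $\sigma_i(\hat v)=a\hat v$ and $\sigma_j(\hat v)=b\hat v\hat r_j$ with signs $a$ and $b$. Using $\hat r_j^2=-1$ we compute
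\[
\sigma_i\sigma_j(\hat v)=ab\,\kappa_{ij}\,\hat v\hat r_j,\qquad
\sigma_j\sigma_i(\hat v)=ab\,\hat v\hat r_j,\qquad
\sigma_j^2(\hat v)=-\kappa_{jj}\hat v .
\]
Hence $\kappa_{ij}=1$ and $\kappa_{jj}=-1$. It follows that $\sigma_1$ changes the sign of $\hat r_1\hat r_2\hat r_3\hat r_4$. But by \eqref{eq:sum} this product lies in the centre $\{\pm1\}$, which every automorphism fixes pointwise.
\end{proof}

The group $R$ fixes $e_3$, so it does not contain $-1$. By Proposition \ref{prop:criterion}, the class $k_n$ is non-zero on $R\times\{\pm1\}\cong(\Z/2\Z)^5$. Since $2k_n=0$, this proves Theorem \ref{th:main} (b).

\subsection{The geometric subgroup}

The group $P_n$ is generated by the maps
\[
e^B(x\oplus\hat x):=x\oplus(\hat x+Bx)\qquad\text{and}\qquad D_A(x\oplus\hat x):=Ax\oplus(A^{tr})^{-1}\hat x,
\]
for $B\in\so(n,\Z)$ and $A\in\GL(n,\Z)$. They satisfy $D_Ae^BD_A^{-1}=e^{(A^{tr})^{-1}BA^{-1}}$. Since $P_n$ contains $-1$, the next result and Proposition \ref{prop:criterion} complete the proof of Theorem \ref{th:main}.

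\begin{proposition}\label{prop:geometric}
For $n\geq4$, the inclusion $P_n\subseteq G$ does not lift to $\E_n$.
\end{proposition}

\begin{proof}
A lift would restrict to an action of $P_4$ on the subgroup $\E_4$, so we may assume that $n=4$. Suppose that $\sigma:P_4\to\Aut(\E_4)$ is a lift. For $u\in\Z^3\subseteq\Z^4$ let $B_u\in\so(3,\Z)\subseteq\so(4,\Z)$ be the matrix of the cross product $x\mapsto u\times x$. We put $g_u:=e^{B_u}$ and write $\sigma(g_u)=(g_u,\mu_u)$. By \eqref{eq:aut},
\begin{equation}\label{eq:mu}
\partial\mu_u(x\oplus\hat x,y\oplus\hat y)=y^{tr}B_ux .
\end{equation}

We claim that for primitive $u$ the map $\mu_u$ vanishes on the subspace $F_u\subseteq\bar L$ fixed by $g_u$. Let $M\in\SL(2,\Z)$ have order three. Then $w:=D_{M\oplus M}$ commutes with $g_{e_3}$ and satisfies $1+w+w^2=0$. For $A\in\SL(3,\Z)$ we have $D_Ag_uD_A^{-1}=g_{Au}$. So for every primitive $u$ some $w\in P_4$ with $1+w+w^2=0$ commutes with $g_u$. For $v\in F_u$ we have $\sigma(g_u)(\hat v)=(-1)^{\mu_u(v)}\hat v$. Hence $\mu_u$ is linear on $F_u$, and it is $w$-invariant there because $\sigma(w)$ commutes with $\sigma(g_u)$. Thus
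\[
\mu_u(v)=3\mu_u(v)=\mu_u(v+wv+w^2v)=0,
\]
as claimed.

In particular, the maps $\mu_i:=\mu_{e_i}$, for $i=1,2,3$, vanish on $0\oplus\F_2^4$. By \eqref{eq:mu}, the value $\mu_i(x\oplus\hat x)$ then depends only on $x$. As the $g_u$ do not change $x$, the composition rule gives $\mu_u=\sum_iu_i\mu_i$ for all $u\in\{0,1\}^3$. Every non-zero such $u$ is primitive, and $u\oplus0\in F_u$. The claim now shows that the function
\[
\phi(u):=\sum_{i=1}^3u_i\,\mu_i(u\oplus0)
\]
vanishes on $\F_2^3$.

On the other hand, \eqref{eq:mu} says that the three functions $u\mapsto\mu_i(u\oplus0)$ equal $u_2u_3$, $u_1u_3$, and $u_1u_2$, up to linear terms. So $\phi$ is the sum of $u_1u_2u_3$ and a polynomial of degree at most two. The sum of its values over $\F_2^3$ is therefore $1$, a contradiction.
\end{proof}

\section{Actions on the classifying space}\label{sec:action}

In this section we prove Theorem \ref{th:action}. The main task is to extend the Poincar\'e class from $BT$ to $BN$, where $N$ is now a Lie group with identity component $T$.

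\subsection{A Wu formula}

Let $\Z^\eps$ denote $\Z$ with $A\in G$ acting by $\eps_A$. A space $X$ over $BG$ carries local systems $L$, $\bar L$, and $\Z^\eps$, and a class $\gamma\in\h^2(X,\bar L)$. The cup product and the form $\langle-,-\rangle$ give a symmetric pairing
\[
\h^2(X,L)\times\h^2(X,L)\to\h^4(X,\Z^\eps),\qquad(c,c')\mapsto c\cdot c',
\]
and likewise modulo $2$.

\begin{proposition}\label{prop:wu}
For every $c\in\h^2(X,\bar L)$ we have $c\cdot c=\gamma\cdot c$ in $\h^4(X,\F_2)$.
\end{proposition}

\begin{proof}
We work modulo $2$. Let $\mathrm{Bil}$ be the $G$-module of bilinear forms on $\bar L$, where $A$ acts by $(A^{-1})^*$. Let $\tau$ denote the transposition on $\mathrm{Bil}$ and on $\bar L\otimes\bar L$. We regard $J:=[-,-]$ as a 0-cochain of $G$ with values in $\mathrm{Bil}$, and define a 1-cochain by $h_A:=(A^{-1})^*\eta_A$. Then $(\delta J)_A=(A^{-1})^*b_A$ and $(\delta h)_{A,B}=((AB)^{-1})^*H_{A,B}$. With \eqref{eq:gamma} we get
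\[
(1+\tau)J=\langle-,-\rangle,\qquad(1+\tau)h=\delta J,\qquad(\delta h)_{A,B}(v,v)=\langle\gamma_{A,B},v\rangle .
\]
We pull these cochains back to $X$.

Represent $c$ by a singular cocycle and form Steenrod's products \cite{St}
\[
c^{(i)}:=c\cup_ic\in C^{4-i}(X,\bar L\otimes\bar L).
\]
They satisfy $\delta c^{(i)}=(1+\tau)c^{(i-1)}$, and $c^{(2)}(\sigma)=c(\sigma)\otimes c(\sigma)$ for every 2-simplex $\sigma$. The definition and these identities are valid for local coefficients, because they involve only the faces of a single simplex, over which the local system is trivial. We pair $\mathrm{Bil}$ with $\bar L\otimes\bar L$ by evaluation, and write $\sim$ for equality up to coboundaries. Then $c\cdot c$ is represented by
\begin{align*}
(1+\tau)J\cup c^{(0)}=J\cup\delta c^{(1)}&\sim\delta J\cup c^{(1)}\\
&=(1+\tau)h\cup c^{(1)}=h\cup\delta c^{(2)}\sim\delta h\cup c^{(2)} .
\end{align*}
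On a 4-simplex with front face $\sigma'$ and back face $\sigma''$, the last cochain has the value
\[
\delta h(\sigma')\big(c(\sigma''),c(\sigma'')\big)=\langle\gamma(\sigma'),c(\sigma'')\rangle.
\]
So it represents $\gamma\cdot c$.
\end{proof}

\subsection{Extension of the Poincar\'e class}

For a smooth $N$-module $M$, let $\h^*_{sm}(N,M)$ be the smooth group cohomology of Segal, Mitchison, and Brylinski \cite{Br,WW}. It is the cohomology of the simplicial manifold $N^\bullet$ with values in the sheaves of smooth $M$-valued functions. It has natural cup products and long exact sequences, and it agrees with $\h^*(BN,M)$ if $M$ is discrete. Let $\iota\in\h^2(BT,L)$ be the tautological class, i.e., the image of $\mathrm{id}\in\h^1_{sm}(T,T)$ under the connecting homomorphism of $L\to L_\R\to T$. Note that $\iota\cdot\iota=2\,\poi$.

\begin{lemma}\label{lem:xi}
There is a class $\xi\in\h^2(BN,L)$ that restricts to $2\iota$ on $BT$, reduces to $\gamma$ modulo $2$, and maps to zero in $\h^2_{sm}(N,L_\R)$.
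\end{lemma}

\begin{proof}
Define a smooth map $\varphi:N\to T$ by $\varphi(t\,s(A)):=t$. Its coboundary is the pullback of the cocycle $\gamma$, which has values in the 2-torsion subgroup $\bar L\subseteq T$. Hence $2\varphi$ is a cocycle. Let $\xi$ be the image of $[2\varphi]\in\h^1_{sm}(N,T)$ under the connecting homomorphism of $L\to L_\R\to T$. The first claim is clear, and the third holds by exactness.

The map $L_\R\to T$, $v\mapsto v/2$, induces a morphism from this exact sequence to $\bar L\to T\xrightarrow{2}T$. It is the reduction on the left and the identity on the right. By naturality, the reduction of $\xi$ is $[\delta\varphi]=\gamma$.
\end{proof}

Let $X$ be a closed smooth 4-manifold with a map to $BN$ and an isomorphism between its orientation system and $\Z^\eps$. Since $L\cong\Hom(L,\Z^\eps)$, Poincar\'e duality shows that $(c,c')\mapsto\int_Xc\cdot c'$ is a unimodular symmetric form on $\h^2(X,L)$ modulo torsion. We denote its signature by $\sign(X,L)$. By Proposition \ref{prop:wu} and Lemma \ref{lem:xi}, the class $\xi$ is characteristic for this form: $\int_Xc\cdot c\equiv\int_X\xi\cdot c\bmod2$ for all $c$. Van der Blij's lemma \cite[II.5.2]{MH} states that the square of a characteristic vector of a unimodular form is congruent to the signature modulo $8$. Therefore
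\begin{equation}\label{eq:Phi}
\Phi(X):=\frac18\left(\int_X\xi\cdot\xi-\sign(X,L)\right)\in\Z .
\end{equation}

\begin{proposition}\label{prop:lambda}
There is a class $\lambda\in\h^4(BN,\Z^\eps)$ that restricts to $\poi$ on $BT$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the bordism group of manifolds $X$ as above. If $X$ bounds $W$, then the image of $\h^2(W,L_\R)$ in $\h^2(X,L_\R)$ is Lagrangian by Poincar\'e--Lefschetz duality. So both terms in \eqref{eq:Phi} vanish on boundaries, and $\Phi$ is a homomorphism $\Omega\to\Z$.

The Atiyah--Hirzebruch spectral sequence for $\Omega$ starts with the groups $\h_p(BN,\Omega_r^{\SO}\otimes\Z^\eps)$. We have $\Omega_r^{\SO}=0$ for $r=1,2,3$, and $\Omega_4^{\SO}$ is generated by $\mathbb{CP}^2$. Hence the fundamental class map $\Omega\to\h_4(BN,\Z^\eps)$ is surjective, and its kernel is generated by $\mathbb{CP}^2$ with a constant map.

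Suppose that $X$ is oriented and that its map factors through $BT$. Then the local system $L$ is trivial, so $\sign(X,L)=\sign(X)\,\sign(L)=0$. Since $\xi=2\iota$, we obtain
\begin{equation}\label{eq:restriction}
\Phi(X)=\int_X\poi .
\end{equation}
In particular, $\Phi$ vanishes on constant maps, and so it descends to $\h_4(BN,\Z^\eps)$. By the universal coefficient theorem it is the evaluation of a class $\lambda\in\h^4(BN,\Z^\eps)$. The homology of $BT$ is free, and its classes of degree four are represented by oriented manifolds. Thus \eqref{eq:restriction} shows that $\lambda|_{BT}=\poi$.
\end{proof}

\subsection{Coherent actions and their fixed points}

\begin{proof}[Proof of Theorem \ref{th:action} (a)]
The class $\lambda$ is represented by a map $BN\to EG\times_GK(\Z,4)$ over $BG$, where $G$ acts on $K(\Z,4)$ through $\eps$. Let $Y$ be the homotopy pullback of the zero section along this map. The homotopy fibre of $Y\to BG$ is the homotopy fibre of $\lambda|_{BT}=\poi$, which is $B_n$. The monodromy on $\pi_2B_n=\pi_2BT=L$ is induced by conjugation in $N$, so it is the standard representation.

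The Serre spectral sequence of the principal fibration $K(\Z,3)\to B_n\to BT$ shows that $\h^3(B_n,\Z)=0$. Hence a self-map of $B_n$ is determined up to homotopy by its composite with $B_n\to BT$, that is, by its effect on $\pi_2$. So over $\Og(n,n,\Z)$ the monodromy is the action of \cite{BRS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:action} (b)]
If $n\leq2$, then $p:BN\to BG$ has a section $j$ by Lemma \ref{lem:griess}. We use $\lambda-p^*j^*\lambda$ in place of $\lambda$. Then $j$ lifts to a section of $Y$.

Conversely, let $Y\to BG$ be any fibration with fibre $B_n$, the standard monodromy on $\pi_2$, and a section. Its fibrewise second Postnikov stage $p:Y_2\to BG$ has fibre $BT$ and a section. So $\iota$ extends to a class $c\in\h^2(Y_2,L)$. Since $A^*\poi=\eps_A\poi$, the monodromy on $\pi_3B_n$ is $\eps$, and the next Postnikov invariant is a class $\lambda'\in\h^4(Y_2,\Z^\eps)$ that extends $\poi$. Thus $2\lambda'-c\cdot c$ vanishes on the fibre.

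In the Serre spectral sequence of $p$ with coefficients in $\Z^\eps$, the only terms of total degree four besides $E_2^{0,4}$ are $E_2^{2,2}=\h^2(G,L)$ and $E_2^{4,0}=\h^4(G,\Z^\eps)$. An element $a\in E_2^{2,2}$ is represented by $p^*a\cdot c$. Therefore
\[
2\lambda'-c\cdot c=p^*a\cdot c+p^*a'
\]
for some $a\in\h^2(G,L)$ and $a'\in\h^4(G,\Z^\eps)$. We reduce modulo $2$ and apply Proposition \ref{prop:wu}, obtaining $p^*(\gamma+\bar a)\cdot\bar c=p^*\bar a'$. So $\gamma+\bar a$ vanishes in the term $E_\infty^{2,2}$ of the spectral sequence with coefficients in $\F_2$. That term is a subgroup of $E_2^{2,2}=\h^2(G,\bar L)$, because $\h^3(BT,\F_2)=0$. Hence $\gamma=\bar a$ has an integral lift, and $k_n=0$ by Lemma \ref{lem:bockstein}. Theorem \ref{th:main} gives $n\leq2$.
\end{proof}

\subsection{A smooth 2-group extension}

\begin{proof}[Proof of Theorem \ref{th:action} (c)]
Let $N^+\subseteq N$ be the preimage of $\Og(n,n,\Z)$, and let $X$ be a closed oriented 4-manifold with a map to $BN^+$. We split the flat bundle $L_\R$ over $X$ into a positive and a negative definite subbundle, $L^+$ and $L^-$. Both have rank $n$, so the twisted signature formula (\cite{Me}, see also \cite[\S2]{RW}) reads
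\[
\sign(X,L)=4\int_X\big(\mathrm{ch}_2(L^+\otimes\mathbb{C})-\mathrm{ch}_2(L^-\otimes\mathbb{C})\big)=4\int_X\big(p_1(L^+)-p_1(L^-)\big).
\]
As $L_\R$ is flat, $p_1(L^+)+p_1(L^-)$ vanishes rationally. So $\sign(X,L)=8\int_Xp_1(L^+)$, and \eqref{eq:Phi} shows that $\int_X\xi\cdot\xi$ is divisible by $8$.

Every class in $\h_4(BN^+,\Z)$ is represented by such an $X$. By the universal coefficient theorem there is a class $\lambda^+\in\h^4(BN^+,\Z)$ with $8\lambda^+=\xi\cdot\xi$ in $\h^4(BN^+,\Q)$. It restricts to $\poi$ on $BT$. Now consider the exact sequence
\[
\h^3_{sm}(N^+,\U)\to\h^4(BN^+,\Z)\to\h^4_{sm}(N^+,\R).
\]
The second map factors through $\h^4(BN^+,\Q)$, and it kills $\xi\cdot\xi$ by the last claim of Lemma \ref{lem:xi}. Its target is a real vector space, so it kills $\lambda^+$. Hence $\lambda^+$ comes from a class in $\h^3_{sm}(N^+,\U)$.

By Schommer-Pries \cite{SP}, the group $\h^3_{sm}(K,\U)$ classifies the central extensions of a Lie group $K$ by $B\U$ as smooth 2-groups, and for compact $K$ its map to $\h^4(BK,\Z)$ is an isomorphism. We thus obtain a central extension $B\U\to\mathcal{N}_n\to N^+$. Its restriction to $T$ has the class $\poi$, so it is equivalent to $\TD_n$ by \cite[\S3.2]{NW}. This restriction is the kernel of $\mathcal{N}_n\to N^+\to\Og(n,n,\Z)$, and conjugation in $N^+$ induces the standard action on $T$.
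\end{proof}

\section{The k-invariant and monodromy of T-folds}\label{sec:monodromy}

A T-fold over a manifold $X$ has a monodromy $\rho:X\to B\Og(n,n,\Z)$. In order to glue T-duality correspondences by automorphisms of $\TD_n$, as proposed in \cite{W,KS}, one first has to lift $\rho$ to $B\AUT(\TD_n)$. This is possible if and only if $\rho^*k_n\in\h^3(X,L)$ vanishes. Although this class has degree three, it first occurs in dimension five. The argument in dimension four is analogous to the proof by Hirzebruch and Hopf \cite{HH} that $w_2$ of an oriented 4-manifold has an integral lift.

\begin{proposition}
Let $X$ be a closed oriented manifold, and let $\rho:X\to B\Og(n,n,\Z)$ be a map. If $\dim X\leq4$, then $\rho^*k_n=0$. For every $n\geq3$ there is such a pair $(X,\rho)$ with $\dim X=5$ and $\rho^*k_n\neq0$.
\end{proposition}

\begin{proof}
All coefficient groups are discrete here. For the first claim we may multiply $X$ by a torus and assume that $\dim X=4$. Poincar\'e duality gives compatible isomorphisms
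\[
\h^2(X,L_\R)\cong\Hom(\h^2(X,L),\R)\qquad\text{and}\qquad\h^2(X,T)\cong\Hom(\h^2(X,L),\R/\Z).
\]
By Proposition \ref{prop:wu}, the class $\frac12\gamma$ corresponds to $c\mapsto\frac12\int_Xc\cdot c\bmod\Z$. This homomorphism vanishes on torsion classes, so it lifts to $\R$. Thus $\frac12\gamma$ comes from $\h^2(X,L_\R)$, and $\rho^*k_n=0$ by Lemma \ref{lem:bockstein}.

For the second claim, choose a closed oriented 4-manifold $M$ whose fundamental group is the group $R$ of Proposition \ref{prop:reflections}. Put $X:=M\times S^1$, with monodromy $-1$ around the circle. By Propositions \ref{prop:criterion} and \ref{prop:reflections}, the pullback of $k_n$ to $\pi_1X=R\times\Z$ is non-zero. Hence so is the pullback of $\frac12\gamma$. The map $\h^2(\pi_1X,T)\to\h^2(X,T)$ is injective, as it is for every connected space. The connecting homomorphism $\h^2(X,T)\to\h^3(X,L)$ is injective as well, because $\h^*(X,L_\R)=0$ by the K\"unneth formula. Therefore $\rho^*k_n\neq0$.
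\end{proof}

\end{document}
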